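# Soliton Mass and Néel Order in Heisenberg-Ising Chains of Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-$S$ Heisenberg-Ising antiferromagnetic chain without expanding in the transverse coupling $\lambda$. We prove that for large $S$ the ground state has Néel order, and the soliton has a positive mass, whenever $1-\lambda\ge \exp[-(2\pi/3-o(1))S]$. Thus the soliton can become gapless only exponentially close to the Heisenberg point. We also prove that the soliton mass of the infinite twisted ring is $2S^2\sqrt{1-\lambda^2}\,[1-O(t^{1/4})]$, where $t=S^{-1}\ln[4S/(1-\lambda)]$, uniformly in $S$ and $\lambda$.

&nbsp;

An easy-axis antiferromagnetic chain has two Néel states, and a wall between them behaves as a particle. Haldane [1] quantized these solitons semiclassically and argued that, for integer spin, they condense at a coupling $\lambda_c<1$. Equating the width of the wall, $(1-\lambda)^{-1/2}$, to his correlation length $e^{\pi S}$ suggests $1-\lambda_c\approx e^{-2\pi S}$. Singh [2] computed soliton spectra by series expansions about the Ising limit and estimated $\lambda_c=0.842$ for $S=1$. Density-matrix calculations [3] find that the transition moves rapidly toward the Heisenberg point, with $1/\lambda_c\approx1.000045$ for $S=3$. Solitons of general spin have also been treated by formal perturbation theory at large anisotropy [4].

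Much less has been proved. Convergent expansions give Néel order for small $\lambda$ [5] and, for $S=1/2$, the dispersion of the wall [6]. For $S=1/2$ there is order for all $\lambda<1$ [7]. The gap of the $S=1$ Heisenberg chain was recently established by a computer-assisted finite-size criterion [8], and that criterion has been extended to ordered phases [9]. It needs a finite-size input for each model. We know of no earlier proof of Néel order in a range of $\lambda$ that approaches the Heisenberg point as $S$ grows, and of no proof of the semiclassical soliton mass for the infinite chain.

Here we prove both, for anisotropies that may be exponentially small in $S$. The difficulty is that the zero-point energy of a single bond, which is of order $S$, can then be exponentially larger than the soliton mass. We cancel it exactly by reflection positivity [10–12]. Weak measurements turn the resulting linear bounds into operator inequalities for the energy of a wall. These enter a Peierls argument in space and imaginary time, on the scale of the wall. Reflection positivity and contours were combined for anisotropic Heisenberg models in two dimensions by Fröhlich and Lieb [13], and Kennedy [14] used contours to treat weakly anisotropic ferromagnets.

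The Hamiltonian is
$$
H=\sum_{i=1}^{L}\sum_{a=x,y,z}J_aS^a_iS^a_{i+1},\qquad J_z=1,\quad J_x=J_y=\lambda=1-\epsilon\in(0,1).\tag{1}
$$
We close the ring by $S^a_{L+1}=b_aS^a_1$, with signs $b_a$ whose product is $1$. Put $\mathbf T_i=(-1)^i\mathbf S_i$ and $\sigma_i=T^z_i$. We call the ring *frustrated* if $\sigma_{L+1}=-\sigma_1$. Two examples are the periodic odd ring used in [2], and the *twisted* ring, with $L$ even and $b=(-1,1,-1)$.

The periodic even ring has a unique ground state $\Omega$ [15], with energy $E_L$. Set $E^*=E_L$ for even $L$ and $E^*=(E_{L-1}+E_{L+1})/2$ for odd $L$. The soliton mass $m_L$ is the lowest energy of a frustrated ring minus $E^*$. We write
$$
M=2S^2\sqrt{1-\lambda^2},\qquad M_0=S^2\sqrt\epsilon,\qquad \alpha=\frac{\ln(1/\epsilon)}{2\pi S},\qquad t=\frac{\ln(4S/\epsilon)}{S}.
$$
Throughout, $C$ denotes an absolute constant that may change from line to line, and $L$ is sufficiently large for the given $S$ and $\lambda$. We prove three statements, for integer and half-integer spin alike.

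**(A)** *Fix $\alpha_0<1/3$. There are $S_0$ and $c>0$ such that for $S\ge S_0$ and $\alpha\le\alpha_0$,*
$$
\liminf_{L\to\infty}\frac1{L^2}\Big\langle\Big(\sum_i\sigma_i\Big)^2\Big\rangle_\Omega\ge S^2\big(1-3\alpha-CS^{-2/3}\big),\tag{2}
$$
*and every frustrated ring has $\liminf_L m_L\ge cM_0$.*

**(B)** *For all $S$ and $\lambda$, every frustrated ring has*
$$
\liminf_{L\to\infty}m_L\ge M(1-Ct^{1/4}).\tag{3}
$$

**(C)** *For all $S$ and $\lambda$, the twisted ring has $\limsup_L m_L\le M$, and the periodic odd ring has $\limsup_L m_L\le M+CS^2t$.*

We begin with reflection positivity, adapting the arguments of [11,12] to our boundary conditions. Write
$$
H=\sum_{i,a}\frac{J_a}2(T^a_i-T^a_{i+1})^2-\epsilon\sum_i\sigma_i^2-\lambda S(S+1)L .
$$
Replace each difference by $T^a_i-T^a_{i+1}-h^a_i$, with real sources $h^a_i$. Add one-site terms $V_i$, each a real linear combination of $\sigma_i^2$ and the components of $\mathbf T_i$. Call the lowest energy $E(h,V)$. Let $E_L[V]$ be the lowest energy of the periodic even ring with $h=0$ and the same $V$ on every site. We claim that, for $\lambda\le1$,
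$$
E(h,V)\ge\sum_iE_{L_i}[V_i]/L_i .\tag{4}
$$
Here $L_i=L$ for even $L$. For odd $L$, we set $L_i=L-1$ on the first $(L-1)/2$ sites and $L_i=L+1$ on the others.

To see this, cut the ring into two arcs. They interact through terms $\frac12(X\otimes1-1\otimes Y)^2$, with $X$ and $Y$ Hermitian. If the ground state has Schmidt form $\sum_k p_k\,e_k\otimes f_k$, then
$$
\langle X\otimes Y\rangle=\sum_{k,l}p_kp_lX_{kl}Y_{kl}\le\tfrac12\sum_{k,l}p_kp_l\big(|X_{kl}|^2+|Y_{kl}|^2\big).
$$
Join each arc to its complex-conjugate mirror image, and use the trial states $\sum p_k\,e_k\otimes\bar e_k$ and $\sum p_k\,\bar f_k\otimes f_k$. The inequality shows that $E(h,V)$ is at least the mean of the ground energies of the two doubled rings. Since $\bar{\mathbf S}$ is unitarily equivalent to $-\mathbf S$, these are periodic even antiferromagnetic rings. They have no sources on the cut bonds.

For the periodic even ring, minimize the left side of (4) minus the right side over all arrangements of the given $V_i$ and of the sources $0,\pm\mathbf h_i$, with repetitions allowed. Doubling either half of a minimizer gives another minimizer. Choose a minimizer with the longest run of equal $V$'s joined by source-free bonds. Reflection at an end of the run would lengthen it unless it already fills the ring, so the minimum is zero. For any other ring, first cut at the closing bond and after site $\lfloor L/2\rfloor$, and apply this result to the two doubled rings. This proves (4). Cutting a periodic even ring into unequal arcs shows also that $E_L$ is concave on even $L$.

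Next we bound the energy gained from the anisotropy, for $\alpha\le1$. Let $H_{\rm iso}$ be the periodic even ring at $\lambda=1$, with ground energy $E_{\rm iso}$. Let $\Psi$ be a ground state of $H_{\rm iso}-\epsilon\sum\sigma_i$, and let $K\ge0$ be this operator minus its ground energy. We write $(f,g)=\sum_if_ig_i$ and define the Laplacian $D$ by $(f,Df)=\sum_{\rm bonds}(f_i-f_{i+1})^2$.

Apply (4) at $\lambda=1$ with $h^x_i=f_i-f_{i+1}$ and $V_i=-\epsilon\sigma_i-(\epsilon/S)f_iT^x_i$. The field in $V_i$ has magnitude at most $\epsilon+\epsilon f_i^2/2S^2$. By rotation invariance, its transverse part lowers $E_L[V_i]/L$ by at most $\epsilon f_i^2/2S$. Hence
$$
K\ge\big(f,(D+\epsilon/S)T^x\big)-\tfrac12\big(f,(D+\epsilon/S)f\big).
$$
The same holds for $T^y$, and for $T^z$ without the term $\epsilon/S$.

Let $e$ be a real unit eigenvector of $D$ with eigenvalue $d$, and put $X=(e,T^a)$. Then $K\ge sX-\chi s^2/2$ for all real $s$. Here $\chi=1/(d+\epsilon/S)$ for $a=x,y$, and $\chi=1/d$ for $a=z$, $d\neq0$. Testing this on $(1+srX)\Psi$ to order $s^2$ and optimizing over $r$ gives
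$$
\langle X^2\rangle_\Psi^2\le\frac\chi4\,\langle[X,[K,X]]\rangle_\Psi\le\chi(S+1)^2 .
$$
The last step holds because the double commutator has norm at most $S(S+1)\sum_i(e_i+e_{i+1})^2+\epsilon S\le4(S+1)^2$.

We sum over the modes, using
$$
\int_0^\pi\frac{dk}\pi\,\Big[4\sin^2\frac k2+\frac\epsilon S\Big]^{-1/2}\le\frac{\ln(S/\epsilon)}{2\pi}+C .
$$
Per site, $\langle(T^x)^2+(T^y)^2\rangle_\Psi\le2\alpha S^2+CS\ln4S$ and $\frac12\langle(\sigma,D\sigma)\rangle_\Psi\le S+1$. Therefore
$$
\frac1L\sum_i\langle\sigma_i\sigma_{i+1}\rangle_\Psi\ge(1-2\alpha)S^2-CS\ln 4S .
$$

Now $H=\lambda H_{\rm iso}-\epsilon\sum\sigma_i\sigma_{i+1}$, which implies $E_L[\epsilon\sigma^2]\ge\lambda E_{\rm iso}$. The ground energy in a staggered field is even and concave in the field, so $\langle H_{\rm iso}\rangle_\Psi\le E_{\rm iso}+\epsilon SL$. Using $\Psi$ as a trial state for $H$, we find
$$
E_L[\epsilon\sigma^2]-E_L\ge\epsilon L(1-\delta)S^2,\qquad\delta=2\alpha+C\,\frac{\ln4S}{S}\le Ct .
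$$
Take $V_i=\epsilon\sigma_i^2$ on a set $\Lambda$ and $V_i=0$ elsewhere. Then (4) becomes our basic operator inequality,
$$
H-E^*\ge\sum_{i,a}J_a\Big[h^a_i(T^a_i-T^a_{i+1})-\tfrac12(h^a_i)^2\Big]+\epsilon\sum_{i\in\Lambda}\big[(1-\delta)S^2-\sigma_i^2\big].\tag{5}
$$
It holds for all $h$, all $\Lambda$ and all our boundary conditions. The special case $H\ge E^*$ follows from (4) for every $\alpha$.

We now let $h$ and $\Lambda$ depend on the outcome of a measurement, in the manner of the IMS localization formula [16]. In the $\sigma$ basis, the off-diagonal part of $H$ consists of hops, each changing two neighboring $\sigma$'s by one unit. A basis state has at most two hops per bond, with amplitudes at most $(S+1)^2/2$. Suppose the amplitudes on bond $i$ are multiplied symmetrically by factors within $w_i$ of one. Bounding row sums shows that the new operator $H'$ obeys
$$
\|H'-H\|\le(S+1)^2\sum_iw_i .\tag{6}
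$$

For a real unit vector $e$, put $Y=(e,\sigma)$ and
$$
K_y=(2\pi\Gamma)^{-1/4}\exp[-(Y-y)^2/4\Gamma].
$$
The map $O_y\mapsto\int K_yO_yK_y\,dy$ preserves operator inequalities. It fixes $y$-independent diagonal operators, and sends $y$ to $Y$ and $y^2$ to $Y^2+\Gamma$. It multiplies a hop by $e^{-(\Delta Y)^2/8\Gamma}$. Since $\sum_i(|e_i|+|e_{i+1}|)^2\le4$, Eq. (6) shows that it raises $H$ by at most $(S+1)^2/2\Gamma$. For several such measurements the costs add.

Divide the ring into cells whose lengths $R_j$ lie between $1/(3\sqrt\epsilon)$ and $1/\sqrt\epsilon$. Let $u_j\in[-1,1]$ be the average of $\sigma_i/S$ over cell $j$. On an interval of $R$ sites, the Laplacian with free ends has cosine eigenvectors $e_p$, $0\le p<R$, with eigenvalues
$$
d_p=4\sin^2(\pi p/2R)\ge4p^2/R^2 .
$$
Writing $Y_p=(e_p,\sigma)$, we have $\sum\sigma_i^2=RS^2u_j^2+\sum_{p\ge1}Y_p^2$ on a cell.

In each cell of a set $\mathcal A$, measure every $Y_p$ with $p\ge1$, with variance $\Gamma_p$ and outcome $y_p$. Apply (5) with $\Lambda$ the union of these cells. On their interior bonds take $h^z_i=f_i-f_{i+1}$, where $f=\sum_{p\geq1}B_py_pe_p$. Choose
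$$
B_p=1-\sqrt{1-2\epsilon/d_p}\le\frac\epsilon{d_p}\Big(1+\frac1{2p^2}\Big),\qquad\Gamma_p=\frac{S+1}{\sqrt{d_p}\,B_p}.
$$
After integration over $y$, the source terms give $d_p(B_p-B_p^2/2)Y_p^2-d_pB_p^2\Gamma_p/2$. The first part equals $\epsilon Y_p^2$ and cancels the corresponding part of $-\epsilon\sum\sigma_i^2$. The second part and the measurement cost add up to
$$
(S+1)\sum_{p\ge1}\sqrt{d_p}\,B_p\le(S+1)\,\epsilon R\Big(\frac{\ln R}\pi+C\Big)\le\epsilon R\,(\alpha S^2+CS).
$$
Thus, for every $\mathcal A$,
$$
H-E^*\ge\sum_{j\in\mathcal A}\epsilon R_jS^2(\rho^2-u_j^2),\qquad\rho^2=1-3\alpha-C\,\frac{\ln4S}S .\tag{7}
$$
Under the hypotheses of (A), $\rho$ is bounded away from zero. This is where the threshold $1/3$ arises.

Only the positive part $\phi(u)=\max(\rho^2-u^2,0)$ is useful to us. To extract it, measure the $u_j$ with $j\in\mathcal A$, each with variance $S^{-4/3}$. This costs at most $CM_0S^{-2/3}$ per cell. Apply (7) to the cells whose outcomes satisfy $|y_j|\le\rho$. A cell that is misclassified contributes an error $|\rho^2-u_j^2|\le2|y_j-u_j|$, whose mean is at most $2S^{-2/3}$. Since $M_0/3\le\epsilon R_jS^2\le M_0$, we get
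$$
\sum_{j\in\mathcal A}\phi(u_j)\le\frac{3(H-E^*)}{M_0}+CS^{-2/3}|\mathcal A| .\tag{8}
$$

We also need to compare neighboring cells. We have $S(u_j-u_{j+1})=\sum_iw^{(j)}_i(\sigma_i-\sigma_{i+1})$, with weights in $[0,1]$ on at most $2/\sqrt\epsilon$ bonds. Each bond occurs for at most two values of $j$. For arbitrary signs $\varsigma_j$, use (5) with $\Lambda$ empty and $h^z=\frac18\rho^2S\sqrt\epsilon\sum_{j\in\mathcal A}\varsigma_jw^{(j)}$. This gives
$$
\sum_{j\in\mathcal A}\varsigma_j(u_j-u_{j+1})\le\frac{8(H-E^*)}{\rho^2M_0}+\frac{\rho^2}4|\mathcal A| .\tag{9}
$$

We turn to the Peierls argument. Rotating the odd sites by $\pi$ about $z$ makes all hop amplitudes nonpositive, except possibly on the closing bond. There they share one sign, which is reversed by $(b_x,b_y)\to(-b_x,-b_y)$. This change preserves frustration. Taking the modulus of a wave function shows that making the amplitudes nonpositive cannot raise the ground energy. For lower bounds on $m_L$ we may therefore assume that $e^{-\tau H}$ has nonnegative entries. For the periodic even ring this holds already, and $\Omega$ is nonnegative.

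Products of these entries give weights to histories $\sigma(k)$ at the times $k\tau$. We choose
$$
\tau=\frac{\sqrt\zeta}{S\sqrt\epsilon},\qquad\kappa=\gamma\zeta\tau M_0=\gamma\zeta^{3/2}S ,
$$
where $0<\zeta\le1$, and $\gamma\le\rho^2/20$ is a small absolute multiple of $\rho^2$.

Give each cell, at each time, the sign of $u_j$, counting zero as positive. In a frustrated ring, the cell following the last one is the first cell with both $u$ and its sign reversed. A *link* joins adjacent cells at one time, or one cell at consecutive times. It is *broken* if its two signs differ, and it is then oriented from the positive end $u$ to the negative end $u'$. Since $\phi(u)+|u|\ge\rho^2$, a broken link satisfies
$$
\phi(u)+\phi(u')+u-u'\ge2\rho^2 .\tag{10}
$$

Fix a set of oriented links. For each, insert $e^{\kappa[\phi(u)+\phi(u')+u-u']}$ into the sum over histories. Assign to step $k$ the spatial links at time $k$ and the temporal links from $k$ to $k+1$, and let $r$ be their number. That step becomes $e^Fe^{-\tau H}e^G$, with $F$ and $G$ diagonal.

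To bound its norm, put $\Phi_s=(1-s)F-sG$ and $W_s=e^Fe^{-s\tau H}e^{-\Phi_s}$. Then $W_0=1$, $W_1=e^Fe^{-\tau H}e^G$, and
$$
dW_s/ds=W_s\big(F+G-\tau e^{\Phi_s}He^{-\Phi_s}\big).
$$
The Hermitian part of $e^{\Phi_s}He^{-\Phi_s}$ is $H$ with each hop multiplied by $\cosh\Delta\Phi_s$. Let $\delta_i$ bound $|\Delta F|+|\Delta G|$ for hops on bond $i$. By (6), whenever $F+G\le\tau(H-E^*)+q$ for a number $q$,
$$
\ln\|e^Fe^{-\tau H}e^G\|\le-\tau E^*+q+\tau(S+1)^2\sum_i(\cosh\delta_i-1).\tag{11}
$$
This is the exponential conjugation familiar from heat-kernel bounds [17].

The linear terms of the temporal links cancel in $F+G$, and each $\phi(u_j)$ occurs there at most four times. For large $S$, Eqs. (8) and (9) therefore give
$$
F+G\le\zeta\tau(H-E^*)+\kappa\rho^2r/2 .\tag{12}
$$
A hop changes $u_j$ by at most $2/R_jS$, and only $R_j+1$ bonds can change it. So $\delta_i\le C\kappa\sqrt\epsilon/S\le C$, and $\delta_i$ vanishes outside $Cr/\sqrt\epsilon$ bonds. The last term of (11) is then at most $C\tau\kappa^2\sqrt\epsilon\,r\le C\gamma\kappa r$. We fix $\gamma$ so that this is at most $\kappa\rho^2r/4$.

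Combining this with (10), we see that each step has norm at most $e^{-\tau E^*+\kappa\rho^2r}$, so that **each prescribed broken link costs a factor $e^{-\kappa\rho^2}$**.

Draw a dual edge across every broken link. Every dual vertex has even degree, so each finite component decomposes into closed trails. There are at most $6^r$ trails of $r$ edges beginning with a given edge, counting the orientations of the links.

Consider ${\rm Tr}\,e^{-N\tau H}$ for a frustrated ring. At each time an odd number of spatial links is broken. Some closed trail therefore crosses the row at time zero an odd number of times. A closed trail crosses all rows with the same parity, so this trail crosses every row. Hence
$$
{\rm Tr}\,e^{-N\tau H}\le(2S+1)^LL\,e^{-N\tau E^*}\sum_{r\ge N}\big(6e^{-\kappa\rho^2}\big)^r .\tag{13}
$$
Take $\zeta=1$ and $S$ large, and let $N\to\infty$. We obtain $m_L\ge\kappa\rho^2/2\tau=\gamma\rho^2M_0/2$.

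For the periodic even ring, let the histories begin and end in $\Omega$. They then form a stationary Markov chain, in which $r$ given oriented links are all broken with probability at most $e^{-\kappa\rho^2r}$. In particular, all components of dual edges are finite almost surely.

Suppose that cells $j$ and $j'$ have opposite signs at time zero. Some closed trail then crosses one of the two arcs between them an odd number of times. On the infinite cylinder it crosses the whole row an even number of times, so it also crosses the other arc. If its length is $r$, it must therefore cross the row within $r$ cells of $j$ or $j'$. The probability of opposite signs is thus at most $\sum_{r\ge1}4r(6e^{-\kappa\rho^2})^r$. This is exponentially small in $S$, uniformly in $j$, $j'$ and $L$.

Finally, $|u||u'|\ge\rho^2-\phi(u)-\phi(u')$, and (8) gives $\langle\phi(u_j)\rangle_\Omega\le CS^{-2/3}$. Hence $\langle u_ju_{j'}\rangle_\Omega\ge\rho^2-CS^{-2/3}$ for all pairs of cells. Averaging over the pairs gives (2) and completes the proof of (A).

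For (B) we need the energy of one wall with its exact coefficient. Put $\eta=t^{1/4}$. Since $m_L\ge0$, we may assume that $\eta$ is smaller than a fixed small constant. Then $S\ge\eta^{-4}$, $\delta\le C\eta^4$ and $\rho^2\ge1/2$. Define
$$
g(u,u')=\begin{cases}\min(|u|,|u'|),&uu'>0,\\0,&uu'\le0.\end{cases}
$$
This function is Lipschitz and vanishes on a broken link. We shall prove that, for each $j$,
$$
H-E^*\ge M\big[1-g(u_j,u_{j+1})-C\eta\big].\tag{14}
$$

Let the interval $I$ consist of cells $j$ and $j+1$, together with a flank of $\lceil1/(\eta\sqrt\epsilon)\rceil$ sites on each side. Its length is $R\le C/(\eta\sqrt\epsilon)$. From now on $D$ is the Laplacian of $I$ with free ends. Put $\mu=\sqrt\epsilon/\eta$, and let $B=\mu^2/(D+\mu^2)$ if $\mu\le1$ and $B=1$ otherwise.

In both cases $B$ is a stochastic matrix, and we denote its eigenvalues by $B_p$. For $\mu\le1$ we have $\sqrt{d_p}B_p\le\min(\mu,\mu^2R/2p)$, while for $\mu>1$ we have $\sqrt{d_p}B_p\le2\mu^2$. It follows that
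$$
S\,{\rm Tr}\,\sqrt DB\le CSR\mu^2\ln(4S/\epsilon)\le C\eta M_0 .\tag{15}
$$

We measure all three spin components at once, following Arthurs and Kelly [18]. For each $p\ge1$ and each $a$, introduce an oscillator with position $Q^a_p$ and momentum $P^a_p$. Prepare it in the centered Gaussian state with
$$
\langle Q^2\rangle=\Gamma_p=S/(\sqrt{d_p}B_p),\qquad\langle P^2\rangle=1/4\Gamma_p .
$$
Put $\mathbf Q_i=\sum_pe_p(i)\mathbf Q_p$, and define $\mathbf P_i$ in the same way. By (15),
$$
S^2\sum_i\langle|\mathbf P_i|^2\rangle+\sum_{p\ge1}d_pB_p^2\Gamma_p\le C\eta M_0 .\tag{16}
$$

The positions commute with each other and with the spins. We may therefore use (5) with $\Lambda=I$ and with $h^a$ the differences of $BQ^a$ along the bonds of $I$. Completing the square gives
$$
H_1+\sum_{a}\frac{J_a}2\sum_{p\geq1}d_p\,(T^a_p-B_pQ^a_p)^2\ge E^*+\epsilon R(1-\delta)S^2,\tag{17}
$$
where $T^a_p=(e_p,T^a)$ and
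$$
H_1=H-\sum_a\frac{J_a}2(T^a,DT^a)+\epsilon\sum_{i\in I}\sigma_i^2 .
$$

Let $U_s=\exp(-is\sum_l\mathbf P_l\cdot\mathbf T_l)$. We conjugate (17) by $U_1$ and take the expectation in the oscillator state. For fixed momenta, $\mathbf T_i(s)=U_s^\dagger\mathbf T_iU_s$ is $\mathbf T_i$ rotated through the angle $s|\mathbf P_i|$. Terms of first order in $\mathbf P$ have zero mean. For $0\le s\le1$, Taylor's formula therefore gives
$$
\|T^a_i(s)-T^a_i\|\le S|\mathbf P_i|,\qquad\|\langle T^a_i(s)\rangle-T^a_i\|\le CS\langle|\mathbf P_i|^2\rangle .\tag{18}
$$
For the same reason $H_1$, which is a sum of local quadratic terms, changes by at most $CS^2\sum_i\langle|\mathbf P_i|^2\rangle$.

Since $U_1^\dagger Q^a_pU_1=Q^a_p+\int_0^1T^a_p(s)\,ds$, the bracket in (17) becomes
$$
(1-B_p)T^a_p+(Z^a_p-B_pQ^a_p),\qquad Z=T(1)-T-B\int_0^1[T(s)-T]\,ds .
$$
We square this expression. The square of the second part is at most $2(Z^a_p)^2+2B_p^2(Q^a_p)^2$, so by (16) and (18) it contributes at most $C\eta M_0$ in total. The cross terms are sums of anticommutators of $(D(1-B)T^a)_i$ with $\langle Z^a_i\rangle$. The first factor has norm at most $8S$, so (16) and (18) bound them by $C\eta M_0$ as well. Using $1-(1-B)^2\ge B$ and $\epsilon RS^2\delta\le C\eta M_0$, we arrive at
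$$
H-E^*\ge\sum_a\frac{J_a}2(T^a,DBT^a)+\epsilon\sum_{i\in I}(S^2-\sigma_i^2)-C\eta M_0 .\tag{19}
$$

The right side of (19) can be treated classically. Let $|n\rangle$ be the product of coherent states with $\mathbf T_i$ along the unit vectors $\mathbf n_i$, and put
$$
[f]=\int f(n)\,|n\rangle\langle n|\prod_{i\in I}\frac{(2S+1)\,d\mathbf n_i}{4\pi}.
$$
This map preserves positivity, and $[1]=1$. Lieb's formulas [19] state that
$$
T^a_i=[(S+1)n^a_i],\qquad(T^a_i)^2=\big[(S+1)(S+\tfrac32)(n^a_i)^2-\tfrac12(S+1)\big].
$$
The corrections from the one-site squares are at most $CS({\rm Tr}\,DB+\epsilon R)\le C\eta M_0$. Therefore
$$
H-E^*\ge S^2[\mathcal E]-C\eta M_0,\qquad\mathcal E(n)=\sum_a\frac{J_a}2(n^a,DBn^a)+\epsilon\sum_i|\mathbf n_i^\perp|^2 .\tag{20}
$$

Let $\bar n_j$ be the average of $n^z$ over cell $j$. We claim that
$$
\mathcal E(n)\ge2\sqrt{1-\lambda^2}\,\big[1-g(\bar n_j,\bar n_{j+1})-C\eta\big].\tag{21}
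$$
We may assume $\mathcal E(n)\le3\sqrt\epsilon$, since otherwise there is nothing to prove. Put $\mathbf v=B\mathbf n$ and $\hat{\mathbf v}_i=\mathbf v_i/|\mathbf v_i|$. We first show that
$$
\|\mathbf n-\hat{\mathbf v}\|^2\le\frac{C\eta^2}{\sqrt\epsilon},\qquad
\sum_a\frac{J_a}2(\hat v^a,D\hat v^a)+\epsilon\|\hat{\mathbf v}^\perp\|^2\le\mathcal E(n)+C\eta\sqrt\epsilon .\tag{22}
$$

This is immediate if $B=1$. Otherwise $\epsilon\le\eta^2$, so $1-\eta^2\le J_a\le1$. The identity $DB=DB^2+\mu^2(1-B)^2$ then gives
$$
(\mathbf v,D\mathbf v)+\mu^2\|\mathbf n-\mathbf v\|^2\le C\sqrt\epsilon .
$$
Put $w_i=1-|\mathbf v_i|^2$. From $D\mathbf v=\mu^2(\mathbf n-\mathbf v)$ and $|\mathbf n_i|=1$ one finds
$$
\big((D+\mu^2)w\big)_i=\sum_{l\in I,\;|l-i|=1}|\mathbf v_i-\mathbf v_l|^2+\mu^2|\mathbf n_i-\mathbf v_i|^2 .
$$
The right side sums to at most $C\sqrt\epsilon$. Because $R\mu\ge1$, the entries of $(D+\mu^2)^{-1}$ are at most $(2/R)\sum_p(d_p+\mu^2)^{-1}\le C/\mu$. Thus $0\le w_i\le C\eta$ at every site.

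It follows that
$$
|\hat{\mathbf v}_i-\hat{\mathbf v}_{i+1}|^2\le(1+C\eta)|\mathbf v_i-\mathbf v_{i+1}|^2,\qquad|\mathbf n_i-\hat{\mathbf v}_i|\le2|\mathbf n_i-\mathbf v_i| .
$$
These bounds, with $\|\mathbf n^\perp\|^2\le3/\sqrt\epsilon$ and the triangle inequality, give (22).

Consider two unit vectors with $z$ components $z,z'$ and transverse lengths $r,r'$. They satisfy $(rr')^2+(z-z')^2=(1-zz')^2$. The Cauchy–Schwarz inequality then yields a lattice form of the Bogomolny bound,
$$
1-zz'-\lambda rr'\ge\sqrt{1-\lambda^2}\,|z-z'| .
$$
The energy of $\hat{\mathbf v}$ in (22) is at least the sum of the left side over the bonds of $I$. It is therefore at least $\sqrt{1-\lambda^2}$ times the total variation of $\hat v^z$.

By (22), each flank contains a site with $|\hat{\mathbf v}^\perp|^2\le C\eta$, and there $|\hat v^z|\ge1-C\eta$. If $\hat v^z$ vanishes or changes sign within the two central cells, its variation is at least $2-C\eta$. Otherwise its variation is at least $2-C\eta-2\min|\hat v^z|$, the minimum being taken over those cells. That minimum is at most $g$ evaluated at the two cell averages of $\hat v^z$. By (22), these averages differ from $\bar n_j$ and $\bar n_{j+1}$ by at most $C\eta$. This proves (21).

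The operator $[g(\bar n_j,\bar n_{j+1})]$ is diagonal in $\sigma$. Its eigenvalue is the mean of $g$ over independent variables $n^z_i$, with densities proportional to $(1+n)^{S+\sigma_i}(1-n)^{S-\sigma_i}$. Each has mean $\sigma_i/(S+1)$ and variance at most $1/(2S+3)$. Hence $[g]\le g(u_j,u_{j+1})+CS^{-1/2}$. Together with (20), (21) and $M\ge2M_0$, this proves (14).

We now repeat the derivation of (13) with $\zeta=\eta$. The trail crosses every row. In each row, select by a fixed rule one spatial link that it crosses, and add $(1-\eta)\tau M[1-g(u_j,u_{j+1})]$ for that link to $F$. On histories containing the trail, the added term equals $(1-\eta)\tau M$. By (12) and (14),
$$
F+G\le\tau(H-E^*)+\kappa\rho^2r/2+C\eta\tau M .
$$
The new term increases $\delta_i$ by at most $C\tau M\sqrt\epsilon/S\le C$, on at most $C/\sqrt\epsilon$ bonds. The last term of (11) is therefore at most
$$
\kappa\rho^2r/2+C\tau(\tau M)^2\sqrt\epsilon\le\kappa\rho^2r/2+C\eta\tau M .
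$$
Thus (13) holds with $E^*$ replaced by $E^*+M(1-C\eta)$. Its sum converges, since $\kappa\ge\gamma\eta^{-5/2}$ is large. Letting $N\to\infty$ proves (B).

For (C) we imprint the classical lattice kink [20] on $\Omega$. Rotate spin $i$ about the $y$ axis through the angle $\theta_i\in(0,\pi)$ given by
$$
\cos\theta_i=-\tanh[\nu(i-L/2)],\qquad\cosh\nu=1/\lambda .
$$
As $L\to\infty$ the end angles tend to $0$ and $\pi$. The closing bond of the twisted ring therefore has the energy of a periodic bond in $\Omega$, up to $o(1)$.

Let $c_a=\langle T^a_iT^a_{i+1}\rangle_\Omega$. The $xz$ correlations vanish by axial symmetry. A bond with angles $\theta,\theta'$ thus gains the energy
$$
c_z(1-\cos\theta\cos\theta'-\lambda\sin\theta\sin\theta')+c_x(\lambda-\lambda\cos\theta\cos\theta'-\sin\theta\sin\theta').
$$
For our profile,
$$
1-\cos\theta\cos\theta'=\cosh\nu\,\sin\theta\sin\theta',\qquad|\cos\theta-\cos\theta'|=\sinh\nu\,\sin\theta\sin\theta' .
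$$
The coefficient of $c_x$ therefore vanishes, and that of $c_z$ equals $\sqrt{1-\lambda^2}\,|\cos\theta-\cos\theta'|$. Summing over the bonds and using $c_z\le S^2$ gives $\limsup m_L\le M$.

For odd $L$, start from $\Omega$ on $L-1$ sites. Measure $\sigma_{L-1}$ sharply and append a site with $\sigma_L=\sigma_{L-1}$. In the unfrustrated ring with $b=(-1,1,-1)$, the resulting mixed state has energy $E_{L-1}+4\lambda c_x-\langle\sigma^2\rangle_\Omega$.

We have $2c_x\le S(S+1)-\langle\sigma^2\rangle_\Omega$. Concavity and the bound $E_{2n}\ge-2nS(S+1)$ give $E^*-E_{L-1}\ge-S(S+1)$. The excess over $E^*$ is thus at most $3[S(S+1)-\langle\sigma^2\rangle_\Omega]\le CS^2t$. The last step follows from (5), with $\Lambda$ the whole ring, when $\alpha\le1$, and it is trivial when $\alpha>1$. The kink rotation now converts the boundary condition to the periodic one, at a further cost of at most $M+o(1)$. This proves (C).

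In conclusion, let $(0,\lambda_c)$ be the largest interval on which the chain has both Néel order and a massive soliton. We have shown that
$$
1-\lambda_c\le\exp[-(2\pi/3-o(1))S].
$$
We have also shown that the soliton mass of the twisted ring is asymptotic to $2S^2\sqrt{1-\lambda^2}$ whenever $S\to\infty$ and $\ln[1/(1-\lambda)]=o(S)$. For the periodic odd ring the same formula is proved when $1-\lambda\gg(\ln S/S)^2$, and the lower bound holds in the full range. The exponent $2\pi/3$ is one third of the value suggested by Haldane's theory for integer spin, and we do not claim that it is optimal. We have not evaluated $S_0$ or $C$, so the results do not revise the numerical estimates for small $S$.

&nbsp;

[1] F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983); Phys. Lett. **93A**, 464 (1983).

[2] R. R. P. Singh, *Spinons, Solitons and Magnons in One-dimensional Heisenberg-Ising Antiferromagnets*, arXiv preprint (October 1995).

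[3] J. A. Kjäll, M. P. Zaletel, R. S. K. Mong, J. H. Bardarson and F. Pollmann, Phys. Rev. B **87**, 235106 (2013); arXiv:1212.6255.

[4] S. A. Owerre and M. B. Paranjape, arXiv:1404.6706; C. Boudreault, S. A. Owerre and M. B. Paranjape, arXiv:2302.10789.

[5] N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996); C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

[6] N. Datta and T. Kennedy, Commun. Math. Phys. **236**, 477 (2003); arXiv:math-ph/0208026.

[7] M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincaré **21**, 2737 (2020).

[8] OpenAI, *The periodic spin-one Haldane gap*, preprint (September 2026); see also S. Lu, arXiv:2611.11049.

[9] T. Grover, arXiv:2611.07400.

[10] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[11] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

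[12] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[13] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[14] T. Kennedy, Commun. Math. Phys. **100**, 447 (1985).

[15] H. Tasaki, *Physics and Mathematics of Quantum Many-Body Systems* (Springer, 2020), Sec. 2.5.

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[17] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

[18] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[19] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[20] I. G. Gochev, Sov. Phys. JETP **58**, 115 (1983).
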